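\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\N}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Symmetry of extremals for Stein-Weiss inequalities]{Symmetry of extremal functions for the Stein-Weiss inequalities on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extremal functions for the Stein-Weiss inequalities on the Heisenberg group are known to exist, but their shape has remained unknown outside the unweighted conformal case. We prove that every extremal of the $L^p\to L^q$ inequality, with full or horizontal weights, is cylindrically symmetric in two situations. In the first, $q$ and $p'$ are integers, at least one of them even. Here the dimension and the nonnegative weight exponents are arbitrary, so infinitely many non-conformal Hardy-Littlewood-Sobolev inequalities are covered on each Heisenberg group. The proof rests on a rearrangement inequality in Fourier space along a maximal abelian subgroup, which takes the place of the Riesz inequality. In the second, the exponents are real and lie in an explicit region, and one weight exponent may be negative. We also obtain monotonicity in the central variable, and we reduce the conformal problem with horizontal weights to one variable.
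\end{abstract}

\maketitle

{\small {\bf Keywords:} Stein-Weiss inequalities; Heisenberg group; Cylindrical symmetry; Fourier rearrangement; Majorant property.}

\section{Introduction}

The inequality of Stein and Weiss \cite{SW} states that the operator
$$g\longmapsto |x|^{-\alpha}\int_{\R^n}|x-y|^{-\lambda}|y|^{-\beta}g(y)\,dy$$
is bounded from $L^p(\R^n)$ to $L^q(\R^n)$ under natural conditions on the exponents. For $p<q$ and $\alpha,\beta\ge0$, Lieb \cite{Lieb} showed that its norm is attained and that the extremals are radially decreasing. The sharp constant is thereby given by a problem in one variable. The symmetry comes from the Riesz rearrangement inequality, and it can also be proved by moving planes \cite{JinLi}. Both methods use reflections in hyperplanes, which the Heisenberg group does not have among its isometries.

Let $\Hn=\C^n\times\R$ with the product
$$(z,t)(z',t')=\big(z+z',\,t+t'+2\operatorname{Im}(z\cdot\overline{z'})\big).$$
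We write $Q=2n+2$ and $|u|=(|z|^4+t^2)^{1/4}$ for $u=(z,t)$. We treat two weights at once: the \emph{full weight} $\N(u)=|u|$, for which we put $D=Q$, and the \emph{horizontal weight} $\N(u)=|z|$, for which we put $D=2n$. Define
$$Tg(u)=\N(u)^{-\alpha}\int_{\Hn}|u^{-1}v|^{-\lambda}\,\N(v)^{-\beta}g(v)\,dv .$$
Throughout the paper, $p'$ is the exponent conjugate to $p$, and
\begin{equation}\label{adm}
\begin{gathered}
1<p<q<\infty,\quad 0<\lambda<Q,\quad \alpha+\beta\ge0,\quad \alpha<\frac Dq,\quad \beta<\frac D{p'},\\
\frac1q+\frac1{p'}=\frac{\lambda+\alpha+\beta}{Q}.
\end{gathered}
\end{equation}
The following result is due to Folland and Stein \cite{FS} without weights, and to Han, Lu and Zhu \cite{HLZ} in general.

\medskip
\noindent\textbf{Theorem A.} There is a finite constant $C$ such that
\begin{equation}\label{SW}
\|Tg\|_{L^q(\Hn)}\le C\|g\|_{L^p(\Hn)}.
\end{equation}

From now on $C$ is the best constant, and an \emph{extremal} is a nonzero real function that gives equality in \eqref{SW}. Existence was proved by Han \cite{Han} without weights and by Chen, Lu and Tao \cite{CLT} for both kinds of weights; see also \cite{HN}. Their results contain the following statement.

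\medskip
\noindent\textbf{Theorem B.} If $\alpha,\beta\ge0$, then \eqref{SW} has an extremal.
\medskip

These proofs use concentration compactness and say nothing about the shape of the extremals. When $\alpha=\beta=0$ and $q=p'$, the extremals were found by Jerison and Lee \cite{JL} for $\lambda=Q-2$ and by Frank and Lieb \cite{FL} for all $\lambda$. We shall use the latter theorem on the unit sphere $S\subset\C^n$, with normalized measure $d\omega$. For $n=1$ it is Lieb's theorem \cite{Lieb} on the circle.

\medskip
\noindent\textbf{Theorem C.} Let $0<\lambda<2n$ and $p_0=4n/(4n-\lambda)$. Among nonzero functions $\phi,\psi\ge0$ on $S$, the quotient
$$\frac1{\|\phi\|_{p_0}\|\psi\|_{p_0}}\int_S\int_S\frac{\phi(\omega)\psi(\omega')}{|1-\omega\cdot\overline{\omega'}|^{\lambda/2}}\,d\omega\, d\omega'$$
is maximal exactly when $\phi$ and $\psi$ are multiples of $|1-Z\cdot\overline\omega|^{-(4n-\lambda)/2}$ for a common $Z\in\C^n$ with $|Z|<1$.
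\medskip

After a left translation, the Frank-Lieb extremals on $\Hn$ are \emph{cylindrically symmetric}, that is, they depend only on $|z|$ and $t$. The basic question left by Theorem B is whether this holds for the other exponents. The symmetry results of Birindelli and Prajapat \cite{BP} and of Garofalo and Vassilev \cite{GV} assume invariance in $z$ from the start. The recent papers \cite{Li,PV} concern the unweighted conformally invariant equation. We know of no earlier symmetry theorem for the extremals of \eqref{SW} with $q\ne p'$, even without weights.

We call a left translation \emph{admissible} if it preserves both weights in $T$. Thus every left translation is admissible if $\alpha=\beta=0$. Otherwise the admissible ones are the translations in $t$ for the horizontal weight, and only the identity for the full weight. Our main result is the following.

\begin{theorem}\label{thm1}
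Let $n\ge1$ and $\alpha,\beta\ge0$. Suppose that $q$ and $p'$ are integers and that at least one of them is even. Then, after an admissible translation, every extremal of \eqref{SW} depends only on $|z|$ and $|t|$.
\end{theorem}

For each such pair $(q,p')$, the theorem covers the whole two-parameter family of nonnegative weights allowed by \eqref{adm}. For $\alpha=\beta=0$ it gives the symmetry of the extremals of the Hardy-Littlewood-Sobolev inequality with $\lambda=Q(1/q+1/p')$. Two examples are $I_\lambda:L^2\to L^3$ with $\lambda=5Q/6$ and $I_\lambda:L^2\to L^4$ with $\lambda=3Q/4$, where $I_\lambda$ denotes the unweighted operator.

The proof uses the abelian subgroup $\R^n\times\R$ of $\Hn$. Write $z=x+iy$ and introduce the measure preserving coordinates
\begin{equation}\label{coord}
(w,y)\in\R^{n+1}\times\R^n,\qquad w=(x,s),\quad s=t+2x\cdot y .
\end{equation}
Left translations by this subgroup are the translations of $w$. For a function $g$ on $\Hn$, put $g_y=g(\cdot,y)$, and let
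$$\widehat g(\xi,y)=\widehat{g_y}(\xi)=\int_{\R^{n+1}}g(w,y)e^{-2\pi i\xi\cdot w}\,dw,$$
understood in the sense of distributions when necessary.

\begin{theorem}\label{thm2}
Let $\alpha,\beta\ge0$, let $p'$ be an even integer and let $q$ be an integer. For every nonnegative $g\in L^p(\Hn)$ there is a real function $g^\#$, even in $w$, such that
$$\widehat{g^\#}\ge|\widehat g|,\qquad \|g^\#\|_p\le\|g\|_p,\qquad \|Tg^\#\|_q\ge\|Tg\|_q .$$
\end{theorem}

Comparing a function with one whose Fourier transform majorizes its own is an idea of Hardy and Littlewood \cite{HL}. In $\R^n$, Fourier methods were used to prove symmetry of optimizers by Lenzmann and Sok \cite{LS} and by Bugiera, Lenzmann and Sok \cite{BLS}. As in those papers, the case of equality leads to a functional equation for a phase. What makes the method work on $\Hn$ is that, in the coordinates \eqref{coord}, the kernel and both weights have nonnegative partial Fourier transforms. The map $w\mapsto-w$ is the automorphism $(z,t)\mapsto(-\overline z,-t)$, and its unitary conjugates generate a group containing $U(n)$.

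A different rearrangement applies to real exponents. It also allows a negative weight exponent.

\begin{theorem}\label{thm3}
Suppose that one of the following conditions holds:
$$\text{\rm(a)}\quad \lambda\max\{q,p'\}\le 4n,\qquad\qquad \text{\rm(b)}\quad \lambda\Big(1+\sqrt{(q-1)(p'-1)}\Big)\le 4n-4 .$$
Then every extremal of \eqref{SW} depends only on $|z|$ and $t$.
\end{theorem}

In the diagonal case $q=p'$, $\alpha=\beta$, condition (a) reads $q\alpha\ge2$, while \eqref{adm} requires $0\le q\alpha<D$. Sharp inequalities in the angular variables were used earlier by Dolbeault, Esteban and Loss \cite{DEL} to prove symmetry in the Caffarelli-Kohn-Nirenberg inequalities.

Once cylindrical symmetry is known, classical rearrangements become available. The passage to the hyperbolic plane in part (2) below is due to Beckner \cite{Be}.

\begin{theorem}\label{thm4}
Let $\alpha,\beta\ge0$ and let $g\ge0$ be an extremal, under the hypotheses of Theorem \ref{thm1} or of Theorem \ref{thm3}.
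\begin{enumerate}
\item After an admissible translation, $g$ depends only on $|z|$ and $|t|$ and is nonincreasing in $|t|$.
\item Suppose that the weight is horizontal and $Q/q=\alpha+\lambda/2$. Then, after an admissible translation and a dilation,
$$g(z,t)=|z|^{-Q/p}\,\Psi\Big(\frac{(1+|z|^2)^2+t^2}{|z|^2}\Big)$$
with a nonincreasing function $\Psi$.
\end{enumerate}
\end{theorem}

\begin{remark}
These results do not settle the symmetry question for all exponents. In particular, we do not treat the unweighted inequality with $q\neq p'$ when $q$ or $p'$ is not an integer, or when both are odd. Integrality is essential to our proof of Theorem \ref{thm1}, because the majorant property fails in $L^q$ for general real $q$ \cite{MS}. We also do not prove uniqueness of the extremals.
\end{remark}

We shall use the following standard facts. Since the kernel of $T$ is positive, an extremal does not change sign. If $g\ge0$ is an extremal, equality in H\"older's inequality gives
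\begin{equation}\label{EL}
f=(Tg)^{q-1},\qquad g=c\,(T^*f)^{p'-1}\quad\text{with } c>0 .
\end{equation}
Hence $g>0$ almost everywhere, and $f$ is an extremal for $T^*:L^{q'}\to L^{p'}$. The adjoint $T^*$ has the same form as $T$, with $(\alpha,q)$ and $(\beta,p')$ interchanged.

\section{The Proof of Theorem \ref{thm2}}

In this section $\alpha,\beta\ge0$, and we write $e_a(\xi)=e^{2\pi ia\cdot\xi}$. If $u=(w,y)$ and $v=(w',y')$ in the coordinates \eqref{coord}, then the central component of $u^{-1}v$ is
$$t'-t-2y\cdot x'+2x\cdot y'=s'-s-2(x'-x)\cdot(y+y').$$
Therefore $|u^{-1}v|^{-\lambda}=k_{y,y'}(w'-w)$, where
$$k_{y,y'}(x,s)=\Big(\big(|x|^2+|y-y'|^2\big)^2+\big(s-2x\cdot(y+y')\big)^2\Big)^{-\lambda/4}.$$
This function is even on $\R^{n+1}$.

\begin{lemma}\label{lem1}
For $y\ne y'$, $\widehat k_{y,y'}$ is a positive integrable function. For $\gamma\ge0$ and $y\ne0$, the Fourier transform of $(\N^{-\gamma})_y$ is a finite positive measure $\nu^\gamma_y$, equivalent to Lebesgue measure on a linear subspace $E_\gamma\subset\R^{n+1}$. Here $E_0=\{0\}$. For $\gamma>0$, $E_\gamma=\R^{n+1}$ for the full weight and $E_\gamma=\R^n\times\{0\}$ for the horizontal weight.
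\end{lemma}

\begin{proof}
For $\rho,\theta>0$ and $\tau\in\R$,
$$(\rho^2+\tau^2)^{-\theta}=\frac1{\Gamma(\theta)^2}\int_0^\infty\!\!\int_0^\infty(b_1b_2)^{\theta-1}e^{-(b_1+b_2)\rho-i(b_1-b_2)\tau}\,db_1db_2 .$$
Take $\theta=\lambda/4$, $\rho=|x|^2+|y-y'|^2$ and $\tau=s-2x\cdot(y+y')$. For fixed $b_1,b_2$, the exponential is a Gaussian in $x$ times a character. Its Fourier transform is a measure with positive density on the hyperplane $\xi_{n+1}=(b_2-b_1)/2\pi$. Integrating first in $b_1+b_2$ and then in $b_1-b_2$, we obtain a positive density on $\R^{n+1}$, of total mass $k_{y,y'}(0)<\infty$.

The function $(|u|^{-\gamma})_y$ is $k_{0,y}$ with $\lambda$ replaced by $\gamma$, so the same argument applies to the full weight. For the horizontal weight we use
$$|z|^{-\gamma}=\frac1{\Gamma(\gamma/2)}\int_0^\infty b^{\gamma/2-1}e^{-b|y|^2}e^{-b|x|^2}\,db .\qedhere$$
\end{proof}

The next lemma is the lower majorant property of Hardy and Littlewood, in the form that we need.

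\begin{lemma}\label{lem2}
Let $p'$ be an even integer and let $g\in L^p(\Hn)$ be real. There is a real function $g^\#$, even in $w$, with $\widehat{g^\#}\ge|\widehat g|$ almost everywhere and $\|g^\#\|_p\le\|g\|_p$.
\end{lemma}

\begin{proof}
Let $Y$ be the space of real functions in $L^p(dy;L^{p'}(d\xi))$ that are even in $\xi$. By the Hausdorff-Young inequality, $|\widehat g|\in Y$, and
$$\mathcal B=\{\widehat h:\ h\text{ real and even in }w,\ \|h\|_p\le\|g\|_p\}$$
is a weakly compact convex subset of $Y$. Suppose that it is disjoint from the closed convex set $\mathcal P=\{\psi\in Y:\psi\ge|\widehat g|\}$. Then there is a real $\phi\in L^{p'}(dy;L^p(d\xi))$, even in $\xi$, with
$$\sup_{\psi\in\mathcal B}\int\psi\phi<\inf_{\psi\in\mathcal P}\int\psi\phi .$$
This forces $\phi\ge0$, and the inequality becomes $\|g\|_p\|\widehat\phi\|_{p'}<\int|\widehat g|\phi$.

Choose $\chi$ with $|\chi|=\phi$ and $\widehat g\chi=|\widehat g|\phi$. By Plancherel's theorem, with $p'/2$ convolution factors,
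$$\|\widehat{\chi_y}\|_{p'}^{p'}=\|\chi_y*\dots*\chi_y\|_2^2\le\|\phi_y*\dots*\phi_y\|_2^2=\|\widehat{\phi_y}\|_{p'}^{p'} .$$
Hence $\int|\widehat g|\phi=\int g\widehat\chi\le\|g\|_p\|\widehat\phi\|_{p'}$, a contradiction.
\end{proof}

If $1<p\le2$ and $G\in L^p(\Hn)$ has $\widehat G\ge0$, we put
$$\Sigma(G)=\Big\{\xi\in\R^{n+1}:\ \int\widehat G(\xi,y)\,dy>0\Big\}.$$
Inclusions between such sets are understood up to null sets.

\begin{lemma}\label{lem3}
Let $p\le2$ and let $g,G\in L^p(\Hn)$ be real with $|\widehat g|\le\widehat G$. For almost every $y$ the following statements hold.
\begin{enumerate}
\item For all Schwartz functions $\phi\ge0$, all $a\in\R^{n+1}$ and all $c\in\C$ with $|c|=1$,
\begin{equation}\label{key}
\begin{split}
&\big\langle\widehat{(TG)_y},\phi\big\rangle-\re\big\langle c\,e_a\widehat{(Tg)_y},\phi\big\rangle\\
&\qquad\ge\int\Big[\widehat G(\xi,y')-\re\big(c\,e_a(\xi+\eta+\eta')\,\widehat g(\xi,y')\big)\Big]\\
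&\qquad\qquad\quad\times\phi(\xi+\eta+\eta')\,\widehat k_{y,y'}(\xi+\eta')\,d\xi\,d\nu^\alpha_y(\eta)\,d\nu^\beta_{y'}(\eta')\,dy'.
\end{split}
\end{equation}
The integrand on the right is nonnegative.
\item $\widehat{(TG)_y}$ and $\widehat{(Tg)_y}$ are tempered measures, and $|\widehat{(Tg)_y}|\le\widehat{(TG)_y}$.
\item $\widehat{(TG)_y}\ge\mu_y(\xi)\,d\xi$ for a function $\mu_y\ge0$ that is positive almost everywhere on $\Sigma(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $y\ne0$ such that $(T|g|)_y$ and $(T|G|)_y$ belong to $L^q(\R^{n+1})$. Let $k^\varepsilon=k_{y,y'}e^{-\varepsilon|w|^2}$. Then $\widehat{k^\varepsilon}$ is bounded and nonnegative, and it tends to $\widehat k_{y,y'}$ almost everywhere as $\varepsilon\to0$. For $y'\neq0,y$, for $h\in L^p(\R^{n+1})$ and for a Schwartz function $\psi$, we have
\begin{multline*}
\int\widehat\psi\,(\N^{-\alpha})_y\,\big[k^\varepsilon*\big((\N^{-\beta})_{y'}h\big)\big]\,dw\\
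=\int\widehat h(\xi)\,\psi(\xi+\eta+\eta')\,\widehat{k^\varepsilon}(\xi+\eta')\,d\xi\,d\nu^\alpha_y(\eta)\,d\nu^\beta_{y'}(\eta').
\end{multline*}
Indeed, this is clear for Schwartz functions $h$, and both sides are continuous on $L^p$.

Apply the identity to $(h,\psi)=(G_{y'},\phi)$ and to $(h,\psi)=(g_{y'},c\,e_a\phi)$. Subtract the real parts and integrate in $y'$. Now let $\varepsilon\to0$, using dominated convergence on the left and Fatou's lemma on the right. This proves \eqref{key}.

Taking $a=0$, we see that $\widehat{(TG)_y}-\re\big(c\,\widehat{(Tg)_y}\big)$ is a nonnegative distribution whenever $|c|=1$. This gives (2). Taking $g=0$, we get the lower bound in (3) with
$$\mu_y(\xi)=\int\widehat G(\xi-\eta-\eta',y')\,\widehat k_{y,y'}(\xi-\eta)\,d\nu^\alpha_y(\eta)\,d\nu^\beta_{y'}(\eta')\,dy'.$$
Let $E=E_\alpha+E_\beta$. By Fubini's theorem, for almost every $\xi\in\Sigma(G)$ the slice $\Sigma(G)\cap(\xi+E)$ has positive measure in $\xi+E$. For almost every such $\xi$, Lemma \ref{lem1} gives $\mu_y(\xi)>0$.
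\end{proof}

\begin{lemma}\label{lem4}
Let $q\ge2$ be an integer. Let $h,H\in L^q(\R^{d})$ be real functions whose Fourier transforms are measures with $|\widehat h|\le\widehat H$. Let $\mu\ge0$ be a function with $\widehat H\ge\mu\,d\xi$.
\begin{enumerate}
\item $\int h^q\le\int H^q$.
\item $\widehat{H^{q-1}}\ge\mu*\dots*\mu$, with $q-1$ factors.
\item If $q\ge3$, $\mu>0$ almost everywhere and $\int h^q=\int H^q$, then $h=\pm H(\cdot-a)$ for some $a\in\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M=\widehat H$ and $\widehat h=\vartheta M$, where $\vartheta$ is a Borel function with $|\vartheta|\le1$. Let $\gamma_\varepsilon(\xi)=e^{-\pi\varepsilon|\xi|^2}$. Let $h_\varepsilon$ and $H_\varepsilon$ be the functions whose Fourier transforms are the finite measures $\gamma_\varepsilon\widehat h$ and $\gamma_\varepsilon M$. They converge to $h$ and $H$ in $L^q$ as $\varepsilon\to0$. The Fourier transform of $H_\varepsilon^{q-1}$ is the $(q-1)$-fold convolution of $\gamma_\varepsilon M$, and (2) follows in the limit.

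Let $\Gamma_\delta(\xi)=\delta^{-d/2}e^{-\pi|\xi|^2/\delta}$. Then
\begin{equation}\label{deficit}
\begin{split}
&\int(H_\varepsilon^q-h_\varepsilon^q)e^{-\pi\delta|w|^2}dw\\
&\qquad=\int\Big(1-\re\prod_{i=1}^q\vartheta(\xi_i)\Big)\,\Gamma_\delta\Big(\sum_{i=1}^q\xi_i\Big)\prod_{i=1}^q\gamma_\varepsilon(\xi_i)\,dM(\xi_i).
\end{split}
\end{equation}
The right side is nonnegative and increases as $\varepsilon$ decreases. Letting $\delta\to0$ and then $\varepsilon\to0$, we obtain (1).

Under the hypotheses of (3), the same monotonicity shows that \eqref{deficit} with $\varepsilon=1$ tends to zero as $\delta\to0$. We may assume that $\mu$ is bounded. In the last two variables, replace $M$ by the smaller measure $\mu\,d\xi$. For fixed $\xi_1,\dots,\xi_{q-2}$ and almost every $\xi_{q-1}$, the point $-\xi_1-\dots-\xi_{q-1}$ is a Lebesgue point of $\gamma_1\mu$ and of $\vartheta\gamma_1\mu$. Integrating in $\xi_q$ and applying Fatou's lemma, we get
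\begin{equation}\label{phase}
\vartheta(\xi_1)\cdots\vartheta(\xi_{q-1})\,\vartheta(-\xi_1-\dots-\xi_{q-1})=1
\end{equation}
for $M$-almost all $\xi_1,\dots,\xi_{q-2}$ and Lebesgue almost all $\xi_{q-1}$.

Lebesgue measure is absolutely continuous with respect to $M$, so \eqref{phase} also holds Lebesgue almost everywhere in all the variables. Hence $|\vartheta|=1$ almost everywhere. Fixing generic values of $\xi_1,\dots,\xi_{q-3}$, we find a bounded measurable function $\vartheta_1$ such that
$$\vartheta(\xi)\vartheta(\eta)=\vartheta_1(\xi+\eta)\quad\text{for almost all }(\xi,\eta).$$
Integrate in $\eta$ against a test function $\varphi$ with $\int\vartheta\varphi\ne0$. This shows that $\vartheta$, and then $\vartheta_1$, agree almost everywhere with continuous functions. These continuous versions satisfy $\vartheta(\xi)\vartheta(\eta)=\vartheta(0)\vartheta(\xi+\eta)$. Therefore $\vartheta=c\,e_{-a}$ Lebesgue almost everywhere for some $a$, and $c^q=1$ by \eqref{phase}.

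Finally, use \eqref{phase} with $\xi_1$ generic for $M$ and the other variables generic for Lebesgue measure. It gives $\vartheta=c\,e_{-a}$ also $M$-almost everywhere. Thus $h=cH(\cdot-a)$, and $c=\pm1$ because both functions are real.
\end{proof}

\emph{The Proof of Theorem \ref{thm2}.}
Let $g^\#$ be given by Lemma \ref{lem2}. By Lemma \ref{lem3}(2) and Lemma \ref{lem4}(1),
\begin{equation}\label{fibre}
\int(Tg)_y^q\,dw\le\int(Tg^\#)_y^q\,dw\le\int|(Tg^\#)_y|^q\,dw
\end{equation}
for almost every $y$. Since $Tg\ge0$, integration in $y$ gives $\|Tg\|_q\le\|Tg^\#\|_q$. \qed

\section{The Proof of Theorem \ref{thm1}}

By \eqref{EL}, it is enough to prove the theorem for one of the operators $T$ and $T^*$. Since $p<q$, the pair $(q,p')$ is not $(2,2)$. After interchanging $T$ and $T^*$ if necessary, we may therefore assume that
$$p'\text{ is even}\qquad\text{and}\qquad q\ge3 .$$
The following lemma is the case of equality in Theorem \ref{thm2} for extremals.

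\begin{lemma}\label{lem5}
Let $g\ge0$ be an extremal. There is $a\in\R^{n+1}$, orthogonal to $E_\alpha+E_\beta$, such that $g(w+a,y)$ is even in $w$.
\end{lemma}

\begin{proof}
Let $G=g^\#$. By Theorem \ref{thm2},
$$C\|g\|_p=\|Tg\|_q\le\|TG\|_q\le C\|G\|_p\le C\|g\|_p .$$
So $G$ is an extremal, and equality holds in \eqref{fibre} for almost every $y$. In particular $G$ does not change sign. Testing $\widehat G\ge0$ against a Gaussian shows that $G>0$. By \eqref{EL},
$$F=(TG)^{q-1}\in L^{q'}(\Hn),\qquad G=c\,(T^*F)^{p'-1}.$$

\emph{Step 1. We show that $\Sigma(G)=\R^{n+1}$.}
For a measurable set $A$, let $A^{[j]}$ be the set where the $j$-fold convolution of its indicator function is positive. Lemma \ref{lem3}(3) and Lemma \ref{lem4}(2) give $\widehat F\ge0$ and the first of the inclusions
\begin{equation}\label{incl}
\Sigma(F)\supset\Sigma(G)^{[q-1]},\qquad \Sigma(G)\supset\Sigma(F)^{[p'-1]}.
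\end{equation}
The second follows from the same lemmas applied to $T^*$, which is permitted because $q'\le2$.

The set $\Sigma(G)$ has positive measure and $q-1\ge2$. A convolution of two or more nonnegative functions is lower semicontinuous, so $\Sigma(G)^{[q-1]}$ is open and nonempty. By \eqref{incl}, $\Sigma(G)$ contains a ball $B(\xi_0,R)$.

Both $\Sigma(F)$ and $\Sigma(G)$ are symmetric about the origin. Adding balls with alternating centers $\pm\xi_0$ in \eqref{incl}, we find that $\Sigma(G)$ contains $B(0,jR)$ or $B(\xi_0,jR)$, where $j=(q-1)(p'-1)\ge2$. Iteration proves the claim.

\emph{Step 2. We identify the phase.}
Fix one value of $y$ for which Lemma \ref{lem3} applies and equality holds in \eqref{fibre}. By Step 1 and Lemma \ref{lem3}(3), the hypotheses of Lemma \ref{lem4}(3) are satisfied by $(Tg)_y$ and $(TG)_y$. Both functions are positive, so
$$(Tg)_y=(TG)_y(\cdot-a)$$
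for some $a\in\R^{n+1}$.

Use \eqref{key} with this $a$, with $c=1$ and with a Gaussian $\phi$. The left side vanishes, so the bracket on the right vanishes almost everywhere. Since $|\widehat g|\le\widehat G$, this means that
$$e_a(\eta+\eta')\,e_a(\xi)\,\widehat g(\xi,y')=\widehat G(\xi,y')$$
for almost all $(\xi,y')$ and almost all $(\eta,\eta')\in E_\alpha\times E_\beta$. As $\widehat G\not\equiv0$, the character $e_a$ is constant on $E_\alpha+E_\beta$. Hence $a$ is orthogonal to this subspace and $e_a\widehat g=\widehat G$. Thus $g(w+a,y')=G(w,y')$, which is even in $w$.
\end{proof}

\emph{The Proof of Theorem \ref{thm1}.}
Let $g\ge0$ be an extremal, and let $\iota(z,t)=(-\overline z,-t)$. We let $V\in U(n)$ act by $V(z,t)=(Vz,t)$. Let $\mathcal G$ be the group of maps $L\circ A$, where $L$ is an admissible translation and $A$ belongs to $U(n)$ or to $U(n)\iota$. We call $A$ the rotational part of the map. All these maps are affine in $(z,t)$, and they preserve the measure, the kernel and the weights.

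Let $\mathcal K\subset\mathcal G$ be the subgroup that leaves $g$ invariant. It is closed. It is also bounded, because a ball that carries more than half of $\int g^p$ must meet each of its images under $\mathcal K$. So $\mathcal K$ is compact, and it fixes the barycenter of the orbit of the origin, taken with respect to Haar measure on $\mathcal K$. This point is the origin if only the identity is admissible, and it lies on the $t$-axis if only translations in $t$ are admissible. After an admissible translation of $g$, we may therefore assume that $\mathcal K$ fixes the origin. Every element of $\mathcal K$ then equals its rotational part.

By Lemma \ref{lem1}, the translation by $a$ in Lemma \ref{lem5} is admissible. Apply Lemma \ref{lem5} to the extremal $g\circ V$. It shows that $\mathcal K$ has an element with rotational part $V\iota V^{-1}$. Hence
$$V\iota V^{-1}\in\mathcal K\quad\text{for every }V\in U(n).$$
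Any unitary matrix can be written as $U=V_0\Lambda^2V_0^{-1}$ with $V_0$ unitary and $\Lambda$ diagonal and unitary. Since $\iota\Lambda^{-1}\iota=\Lambda$, we have
$$U=\big((V_0\Lambda)\,\iota\,(V_0\Lambda)^{-1}\big)\big(V_0\,\iota\,V_0^{-1}\big)\in\mathcal K .$$
Thus $g$ is invariant under $U(n)$ and under $\iota$, and so it depends only on $|z|$ and $|t|$. \qed

\section{The Proof of Theorem \ref{thm3}}

Put $\theta=\lambda/4$. For $u=(|z|\omega,t)$ and $v=(|z'|\omega',t')$ with $\omega,\omega'\in S$, we have
\begin{equation}\label{polar}
\begin{gathered}
|u^{-1}v|^{-\lambda}=|A|^{-2\theta}\,|1-\zeta\,\omega\cdot\overline{\omega'}|^{-2\theta},\\
A=|z|^2+|z'|^2+i(t'-t),\qquad \zeta=\frac{2|z||z'|}{A}.
\end{gathered}
\end{equation}
Here $|\zeta|<1$ unless $|z|=|z'|$ and $t=t'$. For $0\le r<1$, define
$$P_r\psi(\omega)=\frac1{\kappa(r)}\int_S\frac{\psi(\omega')\,d\omega'}{|1-r\omega\cdot\overline{\omega'}|^{2\theta}},\qquad \kappa(r)=\sum_{j\ge0}\frac{(\theta)_j^2}{j!\,(n)_j}\,r^{2j},$$
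where $(\theta)_j$ is the rising factorial. Then $P_r$ is symmetric and $P_r1=1$. If $\lambda<2n$, the same formula defines $P_1$.

For a smooth function $\psi$ on $S$, let $|\partial_b\psi|(\omega)$ be the maximum of $|\sum_jv_j\,\partial\psi/\partial\omega_j|$ over the unit vectors $v\in\C^n$ with $v\cdot\overline\omega=0$. If $n\ge2$ and $\psi$ is real, then $|\partial_b\psi|\equiv0$ implies that $\psi$ is constant, because the complex tangent spaces of $S$ are bracket generating.

\begin{lemma}\label{lem6}
If $\theta<n-1$ and $0\le r<1$, then
$$|\partial_bP_r\psi|\le\frac{\theta}{n-1-\theta}\,P_r|\partial_b\psi| .$$
\end{lemma}

\begin{proof}
Fix $\omega$ and a unit vector $v$ with $v\cdot\overline\omega=0$. As functions of $\omega'$, put
$$m=\omega'\cdot\overline\omega,\qquad b=v\cdot\overline{\omega'},\qquad k=(1-rm)^{-\theta}(1-r\overline m)^{-\theta}.$$
We identify a vector $X\in\C^n$ with the derivation $\sum_jX_j\,\partial/\partial\omega_j'$. The vector fields $X_1=v-b\omega'$ and $X_2=\overline mv-b\omega$ are tangent to $S$. The second is a complex combination of infinitesimal rotations of $\R^{2n}$. Integration by parts on $S$ gives
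$$\int_SX_1\varphi\,d\omega'=(n-1)\int_Sb\varphi\,d\omega',\qquad\int_SX_2\varphi\,d\omega'=0 .$$
Let $X=rX_1-X_2$. Then $X\overline m=0$ and $Xm=b(1-rm)$, so that $Xk=\theta rbk$. Taking $\varphi=k\psi/(1-r\overline m)$, we obtain
$$\int_S\frac{k\,X\psi}{1-r\overline m}\,d\omega'=r(n-1-\theta)\int_S\frac{bk\psi}{1-r\overline m}\,d\omega'.$$
On the other hand, $\sum_jv_j\,\partial k/\partial\omega_j=\theta rbk/(1-r\overline m)$. Therefore
$$\sum_jv_j\frac{\partial}{\partial\omega_j}\int_Sk\psi\,d\omega'=\frac{\theta}{n-1-\theta}\int_Sk\,\frac{X\psi}{1-r\overline m}\,d\omega' .$$
Finally, $X=(r-\overline m)v+b(\omega-r\omega')$ and $|b|^2\le1-|m|^2$. Hence
$$|X|^2=|r-m|^2+(1-r^2)|b|^2\le|1-rm|^2,$$
and the lemma follows.
\end{proof}

\begin{lemma}\label{lem7}
Assume {\rm(a)} or {\rm(b)}, and let $0\le r<1$. Then $\|P_r\psi\|_q\le\|\psi\|_p$ for all $\psi\ge0$ in $L^p(S)$, with equality only for constant $\psi$.
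\end{lemma}

\begin{proof}
Assume (a). Since $\max\{q,p'\}>2$, we have $\lambda<2n$. The exponent $p_0$ of Theorem C satisfies $p_0\le p$ and $p_0'\ge q$. Constants are extremal in Theorem C, so
$$\|P_1\psi\|_q\le\|P_1\psi\|_{p_0'}\le\|\psi\|_{p_0}\le\|\psi\|_p .$$
The Euler-Lagrange equation for the extremal in Theorem C with $Z=r\omega$ reads
$$\int_S\frac{d\omega''}{|1-r\omega\cdot\overline{\omega''}|^{2n-2\theta}\,|1-\omega''\cdot\overline{\omega'}|^{2\theta}}=\frac{c(r)}{|1-r\omega\cdot\overline{\omega'}|^{2\theta}} .$$
Thus $P_r=M_rP_1$, where $M_r$ has a positive symmetric kernel and $M_r1=1$. By Jensen's inequality, $\|P_r\psi\|_q\le\|P_1\psi\|_q$, with equality only if $P_1\psi$ is constant. So equality in the lemma implies $\int_S\psi=\|\psi\|_p$, and then $\psi$ is constant.

Assume (b). Then $n\ge2$, and $c_0=\theta/(n-1-\theta)$ is positive and satisfies $c_0^2(q-1)(p'-1)\le1$. The operator $P_r:L^p\to L^q$ is compact, so its norm is attained. It suffices to show that every maximizer $\psi\ge0$ is constant.

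The functions $h_1=P_r\psi$ and $h_2=P_r(h_1^{q-1})$ are smooth and positive, and $\psi$ is a multiple of $h_2^{p'-1}$. Put $L_i=\max_S|\partial_b\log h_i|$. Lemma \ref{lem6} gives
$$|\partial_b\log h_1|\le c_0(p'-1)\,\frac{P_r\big(\psi\,|\partial_b\log h_2|\big)}{P_r\psi}.$$
Suppose that $L_2>0$. Since $|\partial_b\log h_2|$ vanishes at a maximum point of $h_2$ and the kernel is positive, we get $L_1<c_0(p'-1)L_2$. The same argument with the roles exchanged gives $L_2\le c_0(q-1)L_1$. Together these imply $L_2<L_2$. Hence $L_2=0$, and $\psi$ is constant.
\end{proof}

\emph{The Proof of Theorem \ref{thm3}.}
Let $g\ge0$ be an extremal. Put $g_{\varrho,t}(\omega)=g(\varrho\omega,t)$ and
$$g^\circ(z,t)=\|g_{|z|,t}\|_{L^p(S)},$$
so that $\|g^\circ\|_p=\|g\|_p$. The weights are constant on the spheres $\{|z|=\varrho\}\times\{t\}$. By \eqref{polar}, there is a positive function $J$ such that
$$Tg(\varrho\omega,t)=\int J(\varrho,t,\varrho',t')\,\big(P_{|\zeta|}g_{\varrho',t'}\big)\big(e^{i\arg\zeta}\omega\big)\,d\varrho'dt' .$$
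Minkowski's inequality and Lemma \ref{lem7} give
$$\|(Tg)_{\varrho,t}\|_{L^q(S)}\le\int J(\varrho,t,\varrho',t')\,\|g_{\varrho',t'}\|_{L^p(S)}\,d\varrho'dt'=Tg^\circ(\varrho\omega,t).$$
Wherever the right side is finite, the inequality is strict unless almost every $g_{\varrho',t'}$ is constant. So $g\neq g^\circ$ would imply $\|Tg\|_q<\|Tg^\circ\|_q$, which is impossible for an extremal. \qed

\section{The Proof of Theorem \ref{thm4}}

We use the strict rearrangement inequality on the line \cite[Theorem 3.9]{LL} and on the hyperbolic plane \cite{BS}. Let $k$ be a positive, strictly decreasing function of the distance. Let $\phi,\psi\ge0$ be nonzero functions that vanish at infinity, with symmetric decreasing rearrangements $\phi^*,\psi^*$. Then
$$\iint\phi\,k\,\psi\le\iint\phi^*\,k\,\psi^* .$$
If both sides are finite and equal, then $\phi$ and $\psi$ are symmetric decreasing about a common point.

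By Theorem \ref{thm1} or Theorem \ref{thm3}, we may assume that $g$ is cylindrically symmetric. Then so is $f=(Tg)^{q-1}$, and the pair $(f,g)$ maximizes $\int fTg/(\|f\|_{q'}\|g\|_p)$. For cylindrically symmetric functions, the kernel \eqref{polar} may be replaced by its average over the spheres,
\begin{equation}\label{avg}
|A|^{-2\theta}\,\kappa\Big(\frac{2|z||z'|}{|A|}\Big).
\end{equation}
Since $\kappa$ is increasing, this is a strictly decreasing function of $|A|$ for fixed $|z|$ and $|z'|$.

\medskip
\emph{Proof of (1).}
For each $z$, replace $F=\N^{-\alpha}f$ and $G=\N^{-\beta}g$ by their symmetric decreasing rearrangements in $t$. The weight $\N$ is nondecreasing in $|t|$, so the norms $\|\N^\alpha F\|_{q'}$ and $\|\N^\beta G\|_p$ do not increase. The kernel \eqref{avg} is strictly decreasing in $|t-t'|$, so the bilinear form does not decrease. By maximality, equality holds throughout.

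Hence, for almost every pair $(z,z')$, the positive functions $F(z,\cdot)$ and $G(z',\cdot)$ are symmetric decreasing about a common point. This point $t_0$ is therefore independent of $z$ and $z'$. For the full weight with $\alpha+\beta>0$ we have $t_0=0$, since otherwise one of the two norms would strictly decrease. In the other cases we move $t_0$ to $0$ by an admissible translation.

Convolutions, sums and products of symmetric decreasing functions are symmetric decreasing. So $T^*f$ is symmetric decreasing in $t$, and by \eqref{EL} the same is true of $g$.

\medskip
\emph{Proof of (2).}
Put $\rho=|z|^2$ and regard $t+i\rho$ as a point of the hyperbolic upper half-plane, with distance $d$ and area element $dm=\rho^{-2}d\rho\,dt$. For cylindrically symmetric integrands, $du$ is a constant multiple of $\rho^{Q/2}dm$. Moreover, $|A|^2=4\rho\rho'\cosh^2(d/2)$. Thus \eqref{avg} equals $(4\rho\rho')^{-\theta}k(d)$, where
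$$k(d)=\cosh^{-2\theta}(d/2)\;\kappa\Big(\frac1{\cosh(d/2)}\Big)$$
is strictly decreasing.

Let $\phi=|z|^{Q/q'}f$ and $\psi=|z|^{Q/p}g$. The hypothesis $Q/q=\alpha+\lambda/2$ and \eqref{adm} give $Q/p'=\beta+\lambda/2$, so all powers of $\rho$ and $\rho'$ cancel in the bilinear form. Up to a constant factor, the quotient that $(f,g)$ maximizes becomes
$$\frac{\iint\phi\,k(d)\,\psi\,dm\,dm'}{\|\phi\|_{L^{q'}(dm)}\|\psi\|_{L^p(dm)}} .$$
By the strict rearrangement inequality, $\psi$ is a nonincreasing function of the distance to some point. A translation in $t$ and a dilation move this point to $i$. Since
$$4\cosh^2\frac{d(t+i\rho,i)}2=\frac{(1+\rho)^2+t^2}{\rho},$$
the function $g$ has the stated form. \qed

\end{document}
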